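\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\Diam}{Diam}

\title{A covering proof of Khintchine's theorem for self-conformal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker proved an analogue of Khintchine's theorem for conformal iterated function systems that satisfy the open set condition. We give a short proof of his theorem by exhibiting efficient covers of the set of points that fail to be approximated. The proof uses the definition of Hausdorff measure, bounded distortion and a geometric series. It needs no estimate for pairwise intersections, no divergence Borel--Cantelli lemma, no zero-one law and no auxiliary measure. The open set condition serves only to identify the dimension and to ensure that the attractor has positive measure. A few more lines remove the monotonicity assumption, and the centres of the approximating balls may be placed anywhere in their cylinders.
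\end{abstract}

\section{Introduction}
An \emph{iterated function system} (IFS) is a finite family $\Phi=\{\phi_i\}_{i\in\D}$ of contractions of a closed subset of $\R^d$. Its \emph{attractor} is the only non-empty compact set $X$ with $X=\bigcup_{i\in\D}\phi_i(X)$, see \cite{Hut}. The images of a point $z\in X$ under compositions of the $\phi_i$ are dense in $X$, and one can ask how quickly they approach a typical point. The model for such questions is the following result on rational approximation.

\begin{thm}[Khintchine \cite{Khi}]
Let $\psi:\N\to\R_{\geq0}$ be such that $q^2\psi(q)$ decreases. The set of $x\in\R$ for which $|x-p/q|<\psi(q)$ has infinitely many solutions $(p,q)\in\mathbb{Z}\times\N$ is Lebesgue null if $\sum_q q\psi(q)$ converges, and has full measure otherwise.
\end{thm}

Put $\D^*:=\bigcup_{n\geq1}\D^n$. For a word $I=(i_1,\ldots,i_n)$ we write $|I|:=n$, $\phi_I:=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and $X_I:=\phi_I(X)$, and we call $X_I$ a \emph{cylinder} of \emph{rank} $n$. For $z\in X$ and $\Psi:\D^*\to\R_{\geq0}$, Baker \cite{Bak} studied the set
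$$W(\Psi,z):=\{x\in X: x\in B(\phi_I(z),\Psi(I))\textrm{ for infinitely many }I\in\D^*\}$$
and proved a version of Khintchine's theorem for it. The purpose of this paper is to give a simpler proof of that result.

\medskip
\noindent\textbf{Notation.} We abbreviate $\Diam(X_I)$ to $d_I$, and $IJ$ is the concatenation of the words $I$ and $J$. We write $f\ll g$ if $f\leq Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Unless we say otherwise, these constants depend only on $\Phi$. Balls are open, so a ball of radius zero is empty. The theorems also hold for closed balls: the proof of the convergence statement is unchanged, and the divergence statements become weaker.

\subsection{Self-conformal sets}
As in \cite{Bak}, we call $\Phi$ \emph{conformal} if its maps extend to injective $C^1$ contractions of a connected open neighbourhood $V$ of $X$ such that each differential $\phi_i'(x)$ is a similarity, and each function $|\phi_i'|$ is H\"older continuous and satisfies $0<\inf_V|\phi_i'|\leq\sup_V|\phi_i'|<1$. For a conformal IFS we always exclude the degenerate case where $X$ is a single point. The \emph{similarity dimension} $\dim_S(X)$ is the unique $s$ for which
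\begin{equation}\label{pressure}
\lim_{n\to\infty}\frac1n\log\sup_{x\in X}\sum_{I\in\D^n}|\phi_I'(x)|^s=0.
\end{equation}
It is positive, because $\#\D\geq2$. The \emph{open set condition} asks for a non-empty open set $O\subseteq V$ whose images $\phi_i(O)$ are pairwise disjoint subsets of $O$.

Our proof quotes just two results. Both are classical, and both are also background to \cite{Bak}.
\begin{itemize}
\item[(A)] \emph{Bounded distortion.} For a conformal IFS we have $d_I\asymp|\phi_I'(x)|$ for all $I\in\D^*$ and $x\in X$. See \cite[Section 2]{MU} or \cite[Lemma 6.1]{AKT}.
\item[(B)] \emph{The dimension formula.} If a conformal IFS satisfies the open set condition and $s=\dim_S(X)$, then $0<\HH^s(X)<\infty$. In particular $\dim_H(X)=s$. See \cite[Theorem 1.1]{PRSS}.
\end{itemize}

\subsection{Statement of results}
Given a conformal IFS and $\theta:\N\to\R_{\geq0}$, let
$$\Psi_\theta(I):=d_I^{\,\dim_S(X)/\dim_H(X)}\,\theta(|I|).$$
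Baker calls $\Phi$ \emph{approximation regular} if $W(\Psi_\theta,z)$ is large for every $z\in X$ and every decreasing $\theta$ with $\sum_{I\in\D^*}\Psi_\theta(I)^{\dim_H(X)}=\infty$. Here ``large'' means of full $\HH^{\dim_H(X)}$ measure in $X$ if $\HH^{\dim_H(X)}(X)>0$, and of full Hausdorff dimension otherwise. Under the open set condition, (B) shows that the first meaning applies and that $\Psi_\theta(I)=d_I\theta(|I|)$. The main theorem of \cite{Bak} reads as follows.

\begin{thm}[{Baker \cite[Theorem 1.4]{Bak}}]\label{main}
Let $X$ be the attractor of an IFS $\Phi$.
\begin{enumerate}
\item If $\Psi:\D^*\to\R_{\geq0}$ satisfies $\sum_{I\in\D^*}\Psi(I)^{\dim_H(X)}<\infty$, then $W(\Psi,z)$ is $\HH^{\dim_H(X)}$-null for every $z\in X$.
\item If $\Phi$ is conformal and the open set condition holds, then $\Phi$ is approximation regular. In other words, with $s=\dim_H(X)$, if $z\in X$ and $\theta:\N\to\R_{\geq0}$ is decreasing with
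\begin{equation}\label{divergence}
\sum_{n=1}^\infty\sum_{I\in\D^n}(d_I\theta(n))^s=\infty,
\end{equation}
then $\HH^s(X\setminus W(\Psi_\theta,z))=0$.
\end{enumerate}
\end{thm}

All of the difficulty lies in statement 2. Our argument rests on one observation. Let $E$ be the set of points that avoid all balls of rank at least $N$. If we keep only those balls of rank at least $N$ whose cylinder meets $E$, then the series \eqref{divergence} \emph{converges}. The reason is that each such ball can be charged to a maximal cylinder missing $E$, and the charges to any one cylinder decay geometrically. Since the whole series diverges, there must be arbitrarily large ranks at which the cylinders meeting $E$ have very small total weight. These cylinders cover $E$, so $E$ is null.

With little extra work the same argument gives a stronger statement.

\begin{thm}\label{general}
Let $\Phi$ be a conformal IFS satisfying the open set condition and let $s=\dim_H(X)$. Choose any point $x_I\in X_I$ for each $I\in\D^*$, and let $\theta:\N\to\R_{\geq0}$ be any function satisfying \eqref{divergence}. Then $\HH^s$ almost every $x\in X$ lies in $B(x_I,d_I\theta(|I|))$ for infinitely many $I$.
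\end{thm}

The case $x_I=\phi_I(z)$ is Conjecture 1.5 of \cite{Bak}, and it contains Theorems 1.6 and 1.8 of that paper. We claim no priority for this case, since it can also be deduced from the work of Chernov and Kleinbock discussed next.

\begin{remark}[Earlier proofs]
Baker's proof follows the scheme of Levesley, Salp and Velani \cite{LSV}. He replaces balls by cylinders and estimates the measures of their pairwise intersections inside an arbitrary ball. A second moment inequality then gives positive measure, and a density lemma gives full measure. Along the way he uses the Ahlfors regularity of $X$, the Gibbs property of $\HH^s|_X$, and the fact that distinct cylinders of equal rank meet in null sets.

A shorter route is to pass to the shift space and apply \cite[Theorem 2.1]{CK}, where Chernov and Kleinbock prove a Borel--Cantelli lemma for cylinders with no monotonicity assumption. That is again a second moment argument, based on the exponential mixing of Gibbs measures. Huang, Li and Velani \cite{HLV} prove exponential mixing for balls in self-conformal sets and draw similar conclusions. Allen and B\'ar\'any \cite{AB} extend Theorem \ref{main} to all Hausdorff measures $\HH^t$ by constructing a Cantor subset and a mass distribution on it. None of these tools is used below.
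\end{remark}

\begin{remark}[Origin of the ideas]
Charging a cube that meets a set to a maximal cube in the complement is a familiar way to prove Carleson packing conditions for porous sets; see for instance \cite{Azz,Vas}. Wu \cite{Wu}, and Cs\"ornyei and Suomala \cite{CS}, showed that sets with holes of relative size $\alpha_n$ are null when suitable series in $\alpha_n$ diverge. Their holes are assumed to have bounded overlap, which our balls need not have. In symbolic terms, our argument resembles the decomposition of a word at the first occurrence of a pattern, as used by Guibas and Odlyzko \cite{GO}. Koivusalo and Ward \cite{KW} recently used porosity to bound the dimension of badly approximable sets. Our contribution is to show that a packing estimate of this kind, with the radii as weights, is by itself enough to prove Theorem \ref{main}.
\end{remark}

Section \ref{example section} illustrates the argument on the unit interval and is not needed later. Section \ref{main section} contains the complete proof of Theorem \ref{main}, and Section \ref{general section} that of Theorem \ref{general}. Section \ref{final section} comments on systems with overlaps.

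\section{An example}\label{example section}
\begin{example}
Take $\Phi=\{x/2,(x+1)/2\}$ and $z=0$. The cylinders are the closed dyadic intervals in $[0,1]$. The ball attached to an interval of rank $n$ is centred at its left endpoint and has radius $2^{-n}\theta(n)$. Let $\theta$ be positive and decreasing, and let $E\subseteq[0,1]$ be the set of points in no ball of rank at least $N$.

Suppose that a dyadic interval of rank $n\geq N$ meets $E$. Pass repeatedly to the left half, and stop at the first interval $K$ that misses $E$. The previous interval contains both the centre of the ball and a point of $E$, so the radius is at most twice the length of $K$. A given $K$ arises from at most one interval of each rank, and the radii at least halve from one rank to the next. The radii charged to $K$ therefore add up to at most four times its length. The intervals $K$ have disjoint interiors, so all the charged radii add up to at most $4$. At least $2^n\mathcal{L}(E)$ intervals of rank $n$ meet $E$, where $\mathcal{L}$ is Lebesgue measure. Hence
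$$\mathcal{L}(E)\sum_{n\geq N}\theta(n)\leq4,$$
and $E$ is null when $\sum\theta(n)$ diverges.
\end{example}

\section{Proof of Theorem \ref{main}}\label{main section}
\subsection{Preliminaries}
Let $\Phi$ be a conformal IFS and put $s=\dim_S(X)$. Fix $\gamma\in(0,1)$ that is a Lipschitz constant for every $\phi_i$. By (A) each $d_I$ is positive. By (A) and the chain rule, and by the choice of $\gamma$, we have
\begin{equation}\label{product}
d_{IJ}\asymp d_Id_J\qquad\textrm{and}\qquad d_J\ll\gamma^{|J|}\qquad\textrm{for all }I,J\in\D^*.
\end{equation}
A set of words is \emph{prefix-free} if none of its elements is a proper prefix of another.

\begin{lemma}\label{mass}
We have $\sum_{I\in\D^n}d_I^s\asymp1$ for all $n$, and $\sum_{K\in\F}d_K^s\ll1$ for every prefix-free $\F\subseteq\D^*$.
\end{lemma}
\begin{proof}
Let $Z_n:=\sum_{I\in\D^n}d_I^s$. By \eqref{product} there is $C\geq1$ such that $(Z_n/C)^k\leq Z_{kn}\leq(CZ_n)^k$ for all $n,k$. By (A) and \eqref{pressure}, $Z_{kn}^{1/k}\to1$ as $k\to\infty$. Hence $C^{-1}\leq Z_n\leq C$.

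For the second claim we may assume that $\F$ is finite. Let $M$ exceed the length of every word in $\F$. The words $KJ$ with $K\in\F$ and $J\in\D^{M-|K|}$ are distinct, so
$$\sum_{K\in\F}d_K^s\ll\sum_{K\in\F}d_K^sZ_{M-|K|}\ll\sum_{K\in\F}\sum_{J\in\D^{M-|K|}}d_{KJ}^s\leq Z_M\ll1.\qedhere$$
\end{proof}

\subsection{Statement 1}
This is the usual covering argument, and $\Phi$ may be any IFS.

\begin{proof}[Proof of statement 1]
Let $t=\dim_H(X)$. If $t=0$, every term of the series equals $1$ and there is nothing to prove. Suppose $t>0$. For each $N$, the balls $B(\phi_I(z),\Psi(I))$ with $|I|\geq N$ cover $W(\Psi,z)$. The $t$-th powers of their diameters add up to at most $2^t\sum_{|I|\geq N}\Psi(I)^t$. This tends to zero as $N\to\infty$, and therefore so does the largest diameter. Thus $\HH^t(W(\Psi,z))=0$.
\end{proof}

\subsection{Statement 2}
We return to a conformal IFS with $s=\dim_S(X)$, and fix a point $x_I\in X_I$ for each $I\in\D^*$. We say that $\Psi:\D^*\to\R_{\geq0}$ \emph{decays geometrically} if there are $A\geq1$ and $\kappa\in(0,1)$ such that
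\begin{equation}\label{decay}
\Psi(IJ)\leq A\kappa^{|J|}\Psi(I)\qquad\textrm{for all }I,J\in\D^*\textrm{ with }\Psi(I)>0.
\end{equation}
This property survives if we replace some values of $\Psi$ by zero. The next proposition is the heart of the proof.

\begin{prop}\label{packing}
Suppose that $\Psi$ decays geometrically and that $E\subseteq X$ is disjoint from every ball $B(x_I,\Psi(I))$. Then
$$\sum_{I\in\D^*:\,X_I\cap E\neq\emptyset}\Psi(I)^s<\infty.$$
\end{prop}
\begin{proof}
Here implied constants may also depend on $A$ and $\kappa$. Let $\T$ be the set of words $I$ with $X_I\cap E\neq\emptyset$ and $\Psi(I)>0$, and fix $I\in\T$. Since $X_J=\bigcup_{j\in\D}X_{Jj}$ for every word $J$, there is a chain of cylinders
$$X_I\supseteq X_{Ij_1}\supseteq X_{Ij_1j_2}\supseteq\cdots$$
all containing $x_I$. They eventually lie inside $B(x_I,\Psi(I))$, and so miss $E$. Let $K(I):=Ij_1\cdots j_k$ be the word of the first one that misses $E$, and note that $k\geq1$. The preceding cylinder contains both $x_I$ and a point of $E$, so its diameter is at least $\Psi(I)$. By \eqref{product},
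\begin{equation}\label{charge}
\Psi(I)\ll d_{K(I)}.
\end{equation}

Let $\F:=\{K(I):I\in\T\}$. If $K\in\F$ then $X_K$ misses $E$, whereas the cylinder of every proper prefix of $K$ meets $E$. Hence $\F$ is prefix-free.

Fix $K\in\F$. The words $I\in\T$ with $K(I)=K$ are prefixes of $K$. So there is at most one of each length, and they all extend the shortest one, say $I_0$. By \eqref{decay} and \eqref{charge},
$$\sum_{I\in\T:\,K(I)=K}\Psi(I)^s\leq A^s\Psi(I_0)^s\sum_{j=0}^\infty\kappa^{js}\ll d_K^s.$$
Summing over $K\in\F$ and applying Lemma \ref{mass} completes the proof.
\end{proof}

\begin{prop}\label{cover}
Suppose that $\sum_n\theta(n)^s=\infty$ and that $\Psi(I):=d_I\theta(|I|)$ decays geometrically. Then $\HH^s$ almost every $x\in X$ lies in $B(x_I,\Psi(I))$ for infinitely many $I$.
\end{prop}
\begin{proof}
The exceptional set is the union over $N\in\N$ of the sets
$$E_N:=X\setminus\bigcup_{|I|\geq N}B(x_I,\Psi(I)).$$
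Fix $N$ and put
$$a_n:=\sum_{I\in\D^n:\,X_I\cap E_N\neq\emptyset}d_I^s.$$
Apply Proposition \ref{packing} to $E_N$, with $\Psi(I)$ replaced by zero for $|I|<N$. This gives $\sum_{n\geq N}\theta(n)^sa_n<\infty$. Since $\sum\theta(n)^s$ diverges,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}a_n=0.
\end{equation}
The cylinders counted in $a_n$ cover $E_N$ and have diameters at most $\gamma^n\Diam(X)$. By the definition of Hausdorff measure, $\HH^s(E_N)=0$.
\end{proof}

\begin{proof}[Proof of statement 2]
By (B) we have $s=\dim_H(X)$ and $\Psi_\theta(I)=d_I\theta(|I|)$. By Lemma \ref{mass}, condition \eqref{divergence} says that $\sum\theta(n)^s=\infty$. Since $\theta$ is decreasing, \eqref{product} gives
$$\Psi_\theta(IJ)\ll d_Id_J\theta(|I|)\ll\gamma^{|J|}\Psi_\theta(I).$$
Now apply Proposition \ref{cover} with $x_I=\phi_I(z)$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{general section}
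Monotonicity was used only to check \eqref{decay}. For a general $\theta$ we obtain \eqref{decay} by discarding some ranks, in the manner of Riesz's rising sun lemma.

\begin{proof}[Proof of Theorem \ref{general}]
As before, $s=\dim_S(X)$ and $\sum\theta(n)^s=\infty$. Replacing $\theta$ by $\min\{\theta,1\}$ enlarges no ball and preserves divergence, so assume $\theta\leq1$. Fix $\lambda\in(\gamma,1)$ and let
$$S:=\{m\in\N:\lambda^m\theta(m)\geq\lambda^k\theta(k)\textrm{ for all }k\geq m\}.$$
Since $\lambda^k\theta(k)\to0$, for each $n$ its maximum over $k\geq n$ is attained at some $m\geq n$. This $m$ belongs to $S$, and $\theta(n)\leq\lambda^{m-n}\theta(m)$. Therefore
$$\infty=\sum_{n=1}^\infty\theta(n)^s\leq\sum_{m\in S}\theta(m)^s\sum_{j=0}^\infty\lambda^{js}.$$
Let $\tilde\theta$ equal $\theta$ on $S$ and zero elsewhere, so that $\sum\tilde\theta(n)^s=\infty$. If $\tilde\theta(m)>0$ then $m\in S$, and so $\tilde\theta(m+j)\leq\lambda^{-j}\tilde\theta(m)$ for all $j\geq 0$. By \eqref{product}, the function $d_I\tilde\theta(|I|)$ satisfies \eqref{decay} with $\kappa=\gamma/\lambda$. Proposition \ref{cover} applies to $\tilde\theta$, and the theorem follows because $\tilde\theta\leq\theta$.
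\end{proof}

\section{The overlapping case and further remarks}\label{final section}
The estimate \eqref{liminf} was proved without any separation condition. For an overlapping system $\HH^s(X)$ may vanish, with $s=\dim_S(X)$, but the estimate still has content. Let $\pi:\D^\N\to X$ be the coding map, and let $\nu$ be a Borel probability measure on $\D^\N$ that gives mass $\ll d_I^s$ to the sequences beginning with $I$. The Gibbs measure of the geometric potential is an example \cite{Bow}. If $\pi(\omega)\in E_N$, then the cylinder of every prefix of $\omega$ meets $E_N$. Hence $\nu(\pi^{-1}E_N)\ll a_n$ for all $n$, and $\nu(\pi^{-1}E_N)=0$. Together with the argument of Section \ref{general section}, this shows that for every conformal IFS the conclusion of Theorem \ref{general} holds with $s=\dim_S(X)$ and with $\nu\circ\pi^{-1}$ in place of $\HH^s$. For the Gibbs measure, decreasing $\theta$ and $x_I=\phi_I(z)$, this is due to Baker \cite[Theorem 2.16]{Bak2}.

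The argument does not replace the heavier methods for every purpose. It gives neither the asymptotic counts of solutions in \cite{CK,HLV}, nor the results of \cite{AB} for exponents below $\dim_H(X)$.

\end{document}
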